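\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\tg}{\widetilde{g}_T}
\newcommand{\HFL}{\widehat{HFL}}

\begin{document}

\title{On knot Floer width and twisted Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lowrance proved that the knot Floer width of a knot is at most its Turaev genus plus one. We show that, with mod $2$ coefficients, Turaev genus can be replaced by a smaller invariant, in which $n$ full twists along an unknot of Thurston norm $x$ count $|n|\lfloor x^2/4\rfloor$ no matter how many strands are twisted. The proof rests on upper and lower bounds for the width of a twisted link, both of which are sharp. The new bound is exact up to a bounded error on every twist family, and it stays bounded on a family of knots whose Turaev genus and Khovanov width tend to infinity.
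\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The knot Floer homology of a knot $K\subset S^3$ carries a Maslov grading and an Alexander grading (cf. \cite{oz}, \cite{ras}). Its width $w_{HF}(K)$ is one more than the spread of the difference between these gradings. Link Floer homology extends the definition to links (cf. \cite{links}). In this paper all Floer homology is taken over $\F=\mathbb{Z}/2\mathbb{Z}$.

The Turaev genus $g_T(K)$ measures how far the diagrams of $K$ are from alternating. Lowrance \cite{low} proved that
\begin{equation}
\label{lowineq} w_{HF}(K)\leq g_T(K)+1.
\end{equation}
Drawing full twists on many strands can add a great deal to the Turaev genus, even when the twists have little effect on Floer homology. We improve Inequality \ref{lowineq} by counting such twists separately.

Let $L=J\cup c$ be a link in which $c$ is an unknot and $J$ is nonempty. Performing $1/n$ surgery on $c$ puts $|n|$ full twists into the strands of $J$ that pass through $c$. We write $J_n\subset S^3$ for the image of $J$, and say that it is obtained from $L$ by an {\it $n$-twist along $c$}. The {\it norm} of the twist is
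$$x(L,c)=\min_S\,\max\{0,\;2g(S)+|S\cap J|-1\},$$
where $S$ ranges over the Seifert surfaces of $c$ transverse to $J$. This is the Thurston norm of the class of $S$ in the exterior of $L$. A twist on $m\geq 1$ strands has norm at most $m-1$. Equality holds if the strands are coherently oriented, but in general the norm can be much smaller.

The {\it twisted Turaev genus} $\tg(K)$ is the minimum of
$$g_T(L)+\sum_{i=1}^k|n_i|\left\lfloor x_i^2/4\right\rfloor$$
over all ways of obtaining $K$ from a link $L$ by $k\geq 0$ successive twists, the $i$th of which is an $n_i$-twist of norm $x_i$ with $n_i\neq 0$. Our main result is the following, in which $w_{Kh}$ is the width of reduced Khovanov homology over $\mathbb{Q}$ or $\F$.

\begin{theorem}
\label{main} Every knot $K\subset S^3$ satisfies
$$w_{HF}(K)\leq \tg(K)+1\leq g_T(K)+1.$$
Moreover:
\begin{enumerate}
\item If $L=K\cup c$ with $c$ unknotted, $x=x(L,c)$, and $|n|>g_T(L)$, then
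$$\tg(K_n)+1-w_{HF}(K_n)\leq 2g_T(L)+\lfloor x/2\rfloor.$$
\item There are knots $C_1,C_2,\dots$ such that $\tg(C_n)$ is bounded, while $g_T(C_n)+1\geq w_{Kh}(C_n)\geq 2n-1$.
\end{enumerate}
\end{theorem}

The theorem follows from a description of how width behaves under a twist.

\begin{theorem}
\label{twistthm} Let $L=J\cup c$ be as above, let $x=x(L,c)$, and let $n\neq 0$. Then
$$w_{HF}(J_n)\leq |n|\left\lfloor x^2/4\right\rfloor+w_{HF}(L).$$
If $|n|(x-1)\geq w_{HF}(L)$, then also
$$w_{HF}(J_n)\geq |n|\left\lfloor x^2/4\right\rfloor-\lfloor x/2\rfloor-w_{HF}(L)+2.$$
\end{theorem}

For every $n\neq 0$ and $x\geq 2$, each of these bounds is attained by a torus knot. In particular $w_{HF}=\tg+1$ for all of the torus knots $T_{p,pn+1}$. Jin, Lowrance, Polston, and Zheng \cite{jlpz} computed the width of these knots and showed that Inequality \ref{lowineq} is sharp for them when $p\leq 6$.

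The strongest earlier refinement of Inequality \ref{lowineq} that we know of passes through Khovanov homology. One has $w_{Kh}(K)\leq g_T(K)+1$ (cf. \cite{man}, see also \cite{cks}), and Dowlin's spectral sequence \cite{dow} bounds knot Floer width by Khovanov width over $\mathbb{Q}$. On the knots $C_n$, Theorem \ref{main} improves on this by an arbitrarily large amount. The bounds in \cite{ss} and \cite{tru} estimate the width of the Kauffman state complex, which \cite{low} computes exactly. Other lower bounds for Turaev genus appear in \cite{dl} and \cite{jkk}.

The closest earlier work on twisting is due to Azarpendar \cite{aza}, who showed that $w_{HF}(K_n)$ is a linear function of $n$ when $|n|$ is large (see also \cite{lc} for two strands). Theorem \ref{twistthm} gives the slope and bounds the constant term. Its first inequality holds for all links and all $n\neq 0$, which is what Theorem \ref{main} requires. Baker and Taylor \cite{bt} related the Thurston norm to the growth of Seifert genus under twisting, and Ballinger and Dunkerley \cite{bd} gave twisting inequalities for $\Upsilon$. Our tool is the surgery formula of Ozsv\'ath and Szab\'o \cite{rat}, as extended by Zemke \cite{zem}. The way we use its gradings is modeled on work of Ni and Wu \cite{nw} and Hanselman \cite{han} on closed three-manifolds.

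We do not prove Theorem \ref{main} with integer coefficients, and we do not know whether $\tg(K)-w_{HF}(K)$ is bounded over all knots.

Theorem \ref{twistthm} is proved in Section \ref{widsec}. Section \ref{gensec} treats Turaev genus and twisted Turaev genus for links. Section \ref{mainsec} proves Theorem \ref{main} and constructs the knots $C_n$. Section \ref{torsec} applies the results to torus knots.

\section{Knot Floer Width and Full Twists}
\label{widsec}

\subsection{The Link Floer Complex}

Let $L$ be an oriented link. A Heegaard diagram with two basepoints on each component gives a finitely generated free complex $\mathcal{CFL}(L)$ over a polynomial ring with two variables $U_i,V_i$ for each component (cf. \cite{links}, \cite{zem}). Let $\delta$ be the Maslov grading minus the sum of the Alexander gradings. The differential and each variable lower $\delta$ by one. Setting all variables to zero and taking homology gives $\HFL(L)$. If $\delta^+(L)$ and $\delta^-(L)$ are the largest and smallest degrees in which this group is nonzero, then
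$$w_{HF}(L)=\delta^+(L)-\delta^-(L)+1.$$
Width is unchanged by mirroring and does not depend on the orientation.

We replace $\mathcal{CFL}(L)$ by a homotopy equivalent complex whose differential vanishes when all variables are zero. Its {\it generators} then form a homogeneous basis of $\HFL(L)$.

Let $\mathcal{C}(L)$ be the $\delta$-graded complex over $\F[u]$ obtained by setting every variable equal to $u$. Its homology contains non-torsion elements (cf. \cite{oss}). Let $\upsilon(L)$ be the largest degree of a homogeneous non-torsion class. A non-torsion class of this degree is not divisible by $u$, so its image in $\HFL(L)$ is nonzero. Hence
\begin{equation}
\label{ups} \delta^-(L)\leq\upsilon(L)\leq\delta^+(L).
\end{equation}

Now let $L=J\cup c$ with $c$ unknotted. Write $U,V$ for the variables of $c$ and $U_i,V_i$ for those of $J$. Let $a$ be the Alexander grading of $c$. The differential preserves $a$, the variable $V$ raises it by one, and $U$ lowers it by one. Assume that $x=x(L,c)\geq 1$, and set
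$$r=(x-1)/2.$$
Since link Floer homology determines the Thurston norm \cite[Theorem 1.1]{norm},
\begin{equation}
\label{normeq} \max_\xi a(\xi)=-\min_\xi a(\xi)=(x+1)/2=r+1,
\end{equation}
where $\xi$ ranges over the generators. The cited theorem excludes split unknotted components, but such a component of $J$ affects neither side of Equation \ref{normeq}.

\subsection{The Mapping Cone of a Twist}

In $\mathcal{CFL}(L)$, set $U_i=V_i=u$ for all $i$ and impose the relation $UV=u^2$. From the result we form the following complexes. Each is free over $\F[u]$ with one basis element for each generator $\xi$.
\begin{itemize}
\item For $s\in r+\mathbb{Z}$, let $A_s$ be the summand on which $a=s$, graded by $\delta$. The basis element is $V^{s-a(\xi)}\xi$ or $U^{a(\xi)-s}\xi$, whichever has nonnegative exponent. It has degree $\delta(\xi)-|a(\xi)-s|$.
\item Let $B$ be obtained by setting $V=1$ and $U=u^2$. It is graded by $\delta+a$.
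\item Let $B'$ be obtained by setting $U=1$ and $V=u^2$. It is graded by $\delta-a$.
\end{itemize}
The substitutions give chain maps $v:A_s\to B$ of degree $s$ and $v':A_s\to B'$ of degree $-s$. Both become isomorphisms when $u$ is inverted. A hat denotes reduction modulo $u$, and $W$ denotes a two-dimensional vector space with generators in degrees $0$ and $-1$.

Fix $n>0$ and let $N=nx$. Let $s_1\leq\dots\leq s_N$ be the list in which each of the $x$ numbers $-r,-r+1,\dots,r$ occurs $n$ times. We use the surgery formula in the following form.

\begin{theorem}[Ozsv\'ath--Szab\'o, Zemke]
\label{cone} Let $\bA_j$ be a copy of $A_{s_j}$ for $1\leq j\leq N$, and let $\bB_j$ be a copy of $B$ for $2\leq j\leq N$. There are homogeneous homotopy equivalences $\phi_j:B'\to B$ such that $\mathcal{C}(J_n)\otimes W$ is homotopy equivalent, as a relatively graded complex over $\F[u]$, to
$$\bX=\operatorname{Cone}\Big(v+h:\bigoplus_{j=1}^N\bA_j\longrightarrow\bigoplus_{j=2}^N\bB_j\Big).$$
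Here $v$ maps $\bA_j$ to $\bB_j$ for $j>1$, and $h=\phi_j\circ v'$ maps $\bA_j$ to $\bB_{j+1}$ for $j<N$. The grading of each summand is shifted by a constant so that the differential of $\bX$ has degree $-1$.
\end{theorem}

We indicate how this form is read off from the literature. For a longitudinal framing on one component of a link in a closed three-manifold, the formula is \cite[Theorem 1.1 and Corollary 9.2]{zem}, and gradings are treated in \cite[Section 10]{zem}. One passes to the slope $1/n$ as in \cite[Section 7]{rat} (see also \cite{zemb}). That is, $1/n$ surgery on $c$ is a longitudinal surgery on the connected sum of $c$ with a core of a genus one splitting of a lens space of order $n$. The complex of that core has one generator in each $\mathrm{Spin}^c$ structure, and as a result each $A_s$ occurs $n$ times in succession.

The formula computes the complex of $J_n$ from a diagram in which one basepoint of $c$ remains as a free basepoint with variable $UV$. A free basepoint replaces the complex by the mapping cone of $UV+U_1V_1$ (cf. \cite[Section 6]{links}). Our substitutions make this map zero, which accounts for the factor $W$. Finally, the full cone contains $A_s$ for all $s$. By Equation \ref{normeq}, $v$ is an isomorphism for $s>r$ and $v'$ is an isomorphism for $s<-r$. The usual cancellation of these maps leaves $\bX$.

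\subsection{Width of a Twisted Link}

Set $\kappa=n\lfloor x^2/4\rfloor$. Let $\alpha_j$ and $\beta_j$ be the constants added to the gradings of $\bA_j$ and $\bB_j$.

\begin{lemma}
\label{shift} After an overall shift of the grading of $\bX$, and with the convention $\beta_1=\beta_{N+1}=\kappa$, we have
$$\beta_{j+1}=\beta_j+2s_j\quad\text{and}\quad\alpha_j=1+\tfrac12(\beta_j+\beta_{j+1})$$
for $1\leq j\leq N$. Furthermore:
\begin{enumerate}
\item For $2\leq j\leq N$, $\beta_j$ is an integer and $0\leq\beta_j\leq\kappa-2r$.
\item For $1\leq j\leq N$, $1+|s_j|\leq\alpha_j\leq\kappa-r+1$.
\item For some $j$, $\alpha_j=1+\lfloor x/2\rfloor-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugation symmetry of $\mathcal{CFL}(L)$ exchanges the two variables of each component, preserves $\delta$, and negates $a$ (cf. \cite[Section 8]{links}). So $H_*(\widehat B)$ and $H_*(\widehat{B'})$ are isomorphic as graded vector spaces. They are finite dimensional and nonzero, being isomorphic to $\HFL(J)\otimes W$. Therefore each $\phi_j$ has degree zero.

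The maps $v$ and $h$ are nonzero and have degree $-1$ in $\bX$. This gives
$$\beta_j+s_j=\alpha_j-1=\beta_{j+1}-s_j,$$
where for $j=1$ and $j=N$ we use these equations to define $\beta_1$ and $\beta_{N+1}$. Normalize so that $\beta_1=\kappa$. The sum of $2s_j$ over the positive $s_j$ is
$$n\big((x-1)+(x-3)+\cdots\big)=\kappa,$$
and the sum over the negative $s_j$ is $-\kappa$. Thus $\beta_j$ falls from $\kappa$ to $0$ and then rises to $\kappa$ in integer steps, the first and last of size $2r$. This proves (1) and the upper bound in (2). The lower bound in (2) follows from
$$\alpha_j=1+|s_j|+\min\{\beta_j,\beta_{j+1}\}.$$
For (3), take the first $j$ with $s_j\geq 0$. Then $\beta_j=0$ and $s_j=\lfloor x/2\rfloor-r$.
\end{proof}

The next lemma locates the homology of the cone. Write $\delta^\pm=\delta^\pm(L)$.

\begin{lemma}
\label{support} With the grading of Lemma \ref{shift}, the following hold.
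\begin{enumerate}
\item $H_*(\widehat\bX)$ is supported in the interval $[\delta^--r,\;\delta^++\kappa-r+1]$.
\item If $n(x-1)>\delta^+-\delta^-$, then $H_d(\widehat\bX)\neq 0$ for some $d\geq\delta^-+\kappa-r+1$.
\item Every homogeneous non-torsion class in $H_*(\bX)$ has degree at most $\delta^++1+\lfloor x/2\rfloor-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{(1)} The basis element of $\widehat\bA_j$ associated to $\xi$ has degree
$$\delta(\xi)-|a(\xi)-s_j|+\alpha_j.$$
Since $0\leq|a(\xi)-s_j|\leq r+1+|s_j|$, Lemma \ref{shift}(2) places this degree in the stated interval.

The element $\xi\in\widehat\bB_j$ has degree $\delta(\xi)+a(\xi)+\beta_j$. By Equation \ref{normeq} and Lemma \ref{shift}(1), this degree either lies in the interval or equals $\delta^--r-1$. In the second case $a(\xi)=-r-1$, and it suffices to show that $\xi$ is a boundary in $\widehat\bX$.

Let $y=V^{s_j+r+1}\xi\in\widehat\bA_j$, so that $v(y)=\xi$. The exponent is positive, so $v'(y)$ is divisible by $u$, and $h(y)=0$ in $\widehat\bX$. The differential of $y$ within $\widehat\bA_j$ has degree $\delta^--r-1$, and $\widehat\bA_j$ is zero in that degree. Hence the differential of $y$ in $\widehat\bX$ is $\xi$.\bigskip

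\noindent\textbf{(2)} The hypothesis forces $x\geq 2$, so $N\geq 2n$. For $N-n<j\leq N$, let $P_j$ be the cone of $v:\widehat\bA_j\to\widehat\bB_j$. For these indices $s_j=r$, so $P_{N-i}$ is a copy of $P_N$ with its grading lowered by $2ri$.

First we find a class in $H_*(P_N)$. By Equation \ref{normeq} there is a generator $\xi$ with $a(\xi)=r+1$. Consider the free complex over $\F[U,V]$ obtained from $\mathcal{CFL}(L)$ by setting all $U_i=V_i=0$. A term $U^kV^l\eta$ of $\partial\xi$ has $(k,l)\neq(0,0)$ and $l-k=r+1-a(\eta)\geq 0$, so $l\geq 1$. Thus $\partial\xi=Vy$ for some $y$ in Alexander grading $r$. Since $V\partial y=\partial^2\xi=0$ and the complex is free, $\partial y=0$.

Regard $y$ as an element of $\widehat\bA_N$ and $\xi$ as an element of $\widehat\bB_N$. Then $y+\xi$ is a cycle in $P_N$. No generator with $a=r+1$ occurs in the image of the differential of $\widehat B$, which strictly lowers $a$. None occurs in the image of $v:\widehat A_r\to\widehat B$ either, because for such a generator $\eta$ the basis element $U\eta$ is sent to $u^2\eta=0$. So $y+\xi$ is not a boundary in $P_N$. Its degree is $\delta(\xi)+r+1+\beta_N$, and $\beta_N=\kappa-2r$. Therefore the top degree $d$ of $H_*(P_N)$ satisfies
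$$d\geq\delta^-+\kappa-r+1.$$

Now let $Q\subset\widehat\bX$ be the sum of the $\widehat\bA_j$ and $\widehat\bB_j$ with $j>N-n$. Then $P_N\subset Q\subset\widehat\bX$ are subcomplexes. The quotient $Q/P_N$ has a filtration with successive quotients $P_{N-1},\dots,P_{N-n+1}$, none of which has homology in degree $d+1$. Hence $H_d(P_N)\to H_d(Q)$ is injective.

The connecting map $H_{d+1}(\widehat\bX/Q)\to H_d(Q)$ applies $h$ to the component of a cycle in $\widehat\bA_{N-n}$. Since $\beta_{N-n+1}=\kappa-2rn$ and $s_{N-n}=r-1$, every degree in $\widehat\bA_{N-n}$ is at most
$$\delta^++\alpha_{N-n}=\delta^++\kappa-r+2-n(x-1)<\delta^-+\kappa-r+2\leq d+1.$$
So the connecting map is zero, and $H_d(Q)\to H_d(\widehat\bX)$ is injective. Thus $H_d(\widehat\bX)\neq 0$.\bigskip

\noindent\textbf{(3)} Choose $j$ as in Lemma \ref{shift}(3), and consider the projection $\bX\to\bA_j$, which is a chain map. Its kernel is a direct sum of two complexes. One is filtered by the cones of $h:\bA_i\to\bB_{i+1}$ for $i<j$, and the other by the cones of $v:\bA_i\to\bB_i$ for $i>j$. All of these cones become acyclic when $u$ is inverted. A cycle representing a non-torsion class therefore has a nonzero component in $\bA_j$. Every degree in $\bA_j$ is at most $\delta^++\alpha_j$, and the claim follows.
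\end{proof}

\begin{proof}[Proof of Theorem \ref{twistthm}]
If $x=0$, then $c$ bounds a disk meeting $J$ at most once. So $J_n=J$, and $L$ is the split union of $J$ and an unknot or a connected sum of $J$ and a Hopf link. The K\"unneth formula of \cite{links} gives $w_{HF}(J)\leq w_{HF}(L)$, and the second statement is vacuous.

Suppose $x\geq 1$. Mirroring $L$ preserves widths and norms and changes the sign of $n$, so assume $n>0$. Shift the grading of $\mathcal{C}(J_n)$ so that the equivalence of Theorem \ref{cone} preserves degree. The extreme degrees of $H_*(\widehat\bX)\cong\HFL(J_n)\otimes W$ are then $\delta^+(J_n)$ and $\delta^-(J_n)-1$. By Lemma \ref{support}(1),
$$\delta^+(J_n)\leq\delta^++\kappa-r+1\quad\text{and}\quad\delta^-(J_n)\geq\delta^--r+1.$$
Subtracting gives the first inequality.

If $n(x-1)\geq w_{HF}(L)$, then Lemma \ref{support}(2) applies. Together with Lemma \ref{support}(3) and Inequality \ref{ups}, it gives
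$$\delta^+(J_n)\geq\delta^-+\kappa-r+1\quad\text{and}\quad\delta^-(J_n)\leq\upsilon(J_n)\leq\delta^++1+\lfloor x/2\rfloor-r.$$
Subtracting gives the second inequality.
\end{proof}

\section{Twist Presentations and Turaev genus}
\label{gensec}

\subsection{Turaev Genus of a Link}

Let $D$ be a connected link diagram with $\operatorname{cr}(D)$ crossings. Let $s_A(D)$ and $s_B(D)$ count the circles in its all $A$-splicing and all $B$-splicing. The Turaev surface of $D$ has genus
$$g_T(D)=\tfrac12\big(2+\operatorname{cr}(D)-s_A(D)-s_B(D)\big),$$
and $g_T(L)$ is the least value of $g_T(D)$ over connected diagrams of $L$. We need Inequality \ref{lowineq} for links. This is known, and it can be read from the work of Baldwin and Levine.

\begin{proposition}
\label{linkprop} Every link $L$ satisfies $w_{HF}(L)\leq g_T(L)+1$.
\end{proposition}

\begin{proof}
Let $D$ be a connected diagram of $L$. By \cite[Theorem 1.1]{bl}, there is a complex whose homology is a direct sum of unshifted copies of the $\delta$-graded group $\HFL(L)$, with scalars extended to a larger field. It has one summand for each splicing of $D$ that yields a single circle. Up to an overall sign and shift, that summand lies in degree $b/2$, where $b$ is the number of $B$-splicings used. Switching one splicing changes the number of circles by one, so
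$$s_A(D)-1\leq b\leq\operatorname{cr}(D)-s_B(D)+1.$$
Thus the degrees lie in an interval of length $g_T(D)$.
\end{proof}

\subsection{Twisted Turaev Genus}

\begin{definition}
A {\it twist presentation} of a link $L$ is a sequence of links $L_0,\dots,L_k=L$, with $k\geq 0$, in which $L_i$ is obtained from $L_{i-1}$ by an $n_i$-twist along an unknotted component $c_i$ and $n_i\neq 0$. Its {\it cost} is
$$g_T(L_0)+\sum_{i=1}^k|n_i|\left\lfloor x(L_{i-1},c_i)^2/4\right\rfloor.$$
The {\it twisted Turaev genus} $\tg(L)$ is the least cost of a twist presentation of $L$.
\end{definition}

Taking $k=0$ shows that $\tg(L)\leq g_T(L)$. Appending a twist to a presentation of $L=J\cup c$ shows that for $n\neq 0$,
\begin{equation}
\label{append} \tg(J_n)\leq\tg(L)+|n|\left\lfloor x(L,c)^2/4\right\rfloor.
\end{equation}
Each twist uses up a component. The next lemma supplies new components at no cost.

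\begin{lemma}
\label{meridian} If $m$ is a meridian of a component of $L$, then $\tg(L\cup m)\leq\tg(L)$.
\end{lemma}

\begin{proof}
Take a twist presentation of $L$, and add to each $L_i$ a small meridian of the corresponding component. At each step the meridian can be chosen to miss the twisting disk and a Seifert surface realizing the norm. This gives a presentation of $L\cup m$ in which no norm has increased. In a diagram of $L_0$, the meridian adds two crossings and one circle to each of the two splicings, so $g_T(D)$ is unchanged.
\end{proof}

\section{Knot Floer width and twisted Turaev genus}
\label{mainsec}

Theorem \ref{twistthm} says that a twist raises the width by no more than it raises the cost. This gives the main inequality.

\begin{theorem}
\label{width} Every link $L\subset S^3$ satisfies $w_{HF}(L)\leq\tg(L)+1$.
\end{theorem}

\begin{proof}
Take a twist presentation of least cost. Apply Proposition \ref{linkprop} to $L_0$ and the first inequality of Theorem \ref{twistthm} to each twist.
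\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the two numbered statements remain.\bigskip

\noindent\textbf{(1)} By definition, $\tg(K_n)\leq g_T(L)+|n|\lfloor x^2/4\rfloor$. If $x\leq 1$ this is enough, since $w_{HF}(K_n)\geq 1$. If $x\geq 2$, then Proposition \ref{linkprop} gives $|n|(x-1)\geq g_T(L)+1\geq w_{HF}(L)$. So by Theorem \ref{twistthm},
$$w_{HF}(K_n)\geq|n|\left\lfloor x^2/4\right\rfloor-\lfloor x/2\rfloor-g_T(L)+1,$$
and the statement follows.\bigskip

\noindent\textbf{(2)} Let $J\cup c$ be a Whitehead link. For a suitable handedness and direction of twisting, $n\geq 1$ full twists along $c$ turn $J$ into the $n$th of the twist knots $4_1,6_1,8_1,\dots$, with a reduced alternating diagram $D_n$ having $2n$ negative crossings and two positive crossings. This knot has genus one, and $s_A(D_n)=3$. Let $C_n$ be its $(2,1)$-cable, which has genus two.

Let $C$ be the $(2,1)$-cable of $J$. Since $J$ and $c$ have linking number zero, twisting preserves the Seifert framing of $J$. Thus $C_n$ is obtained from $C\cup c$ by twisting along $c$. Tubing a twice-punctured disk along $J$ gives a genus one Seifert surface for $c$ that misses a neighborhood of $J$, and so misses $C$. Hence $x(C\cup c,c)\leq 1$, and
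$$\tg(C_n)\leq g_T(C\cup c)\quad\text{for all }n\geq 1.$$

The writhe of $D_n$ is $2-2n$. So $C_n$ has a diagram $E_n$ formed from the blackboard $2$-parallel of $D_n$ by inserting $4n-3$ positive crossings between two parallel arcs. It has $n_+=4n+5$ positive crossings; let $n_-$ be the number of negative ones. Its all $A$-splicing is the $2$-parallel of that of $D_n$, so $s_A(E_n)=6$. Every crossing of $E_n$ joins two distinct circles of this splicing. For the crossings of the $2$-parallel this holds because parallels of adequate diagrams are adequate (cf. \cite[Chapter 5]{lic}), and each inserted crossing joins a circle to its parallel copy.

It follows that the Khovanov complex of $E_n$ has a single generator in its lowest quantum degree. In reduced homology this gives a nonzero class in homological degree $i=-n_-$ and quantum degree $j=n_+-2n_--s_A(E_n)+1$. It lies on the diagonal
$$j/2-i=\tfrac12\big(n_+-s_A(E_n)+1\big)=2n.$$
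Reduced rational homology is also nonzero in bidegree $(0,s)$, where $s$ is Rasmussen's invariant, and $s/2\leq g(C_n)=2$ (cf. \cite{rass}). Therefore $w_{Kh}(C_n)\geq 2n-1$ over $\mathbb{Q}$, and hence over $\F$. Finally $g_T(C_n)+1\geq w_{Kh}(C_n)$ by \cite{man}, \cite{cks}.
\end{proof}

The boundedness of $w_{HF}(C_n)$ can also be seen from cabling formulas (cf. \cite{hw}). The example shows that twisted Turaev genus detects it, while Turaev genus and Khovanov width do not.

\section{Torus knots}
\label{torsec}

In this section we show that Theorem \ref{twistthm} is sharp and that Theorem \ref{main} gives the correct leading term for all torus knots.

Let $p\geq 2$ and $n\geq 1$. The unknot $T_{p,1}$ together with its braid axis $c$ is the alternating link $T_{2,2p}$. It has Turaev genus zero and width one, and $x(T_{2,2p},c)=p-1$. Twisting $n$ times along $c$ gives $T_{p,pn+1}$ in one direction and the mirror of $T_{p,pn-1}$ in the other. By \cite[Theorem 1.3]{jlpz},
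\begin{align*}
w_{HF}(T_{p,pn+1})&=n\left\lfloor (p-1)^2/4\right\rfloor+1,\\
w_{HF}(T_{p,pn-1})&=n\left\lfloor (p-1)^2/4\right\rfloor-\lfloor (p-1)/2\rfloor+1.
\end{align*}
These are the upper and lower bounds of Theorem \ref{twistthm}. Theorem \ref{width} and Inequality \ref{append} now give
$$\tg(T_{p,pn+1})=n\left\lfloor (p-1)^2/4\right\rfloor=w_{HF}(T_{p,pn+1})-1.$$
For a general torus knot we use a sequence of twists.

\begin{proposition}
For coprime positive integers $p$ and $q$,
$$\frac{pq-2(p+q)}{4}\leq w_{HF}(T_{p,q})-1\leq\tg(T_{p,q})\leq\frac{pq+3(p+q)}{4}.$$
\end{proposition}

\begin{proof}
Place $T_{p,q}$ on a Heegaard torus, and let $c_1$ and $c_2$ be the cores of the two solid tori, which link it $p$ and $q$ times respectively. We prove the upper bound for every sublink $L$ of $T_{p,q}\cup c_1\cup c_2$ containing $T_{p,q}$, by induction on $p+q$. If $p=q=1$, then $L$ is an unknot, a Hopf link, or the pretzel link $T_{3,3}$, and $g_T(L)\leq 1$.

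Otherwise, by symmetry assume $p<q$. Begin with $T_{p,q-p}\cup c_1$. Add $c_2$ if $c_2\subset L$, and add a meridian of $c_1$ if $c_1\subset L$. One right-handed twist along $c_1$ turns this link into $L$, because the meridian becomes isotopic to the core of the new solid torus. The twist has norm at most $p+1$, so its cost is at most $(p+1)^2/4\leq(p^2+3p)/4$. This last number is the difference between the claimed upper bounds for $(p,q)$ and $(p,q-p)$. Lemma \ref{meridian} and Inequality \ref{append} complete the induction.

For the lower bound, recall that the knot Floer homology of a knot is nonzero in Maslov grading $0$ and Alexander grading $\tau$. By Inequality \ref{ups}, $w_{HF}-1\geq\tau+\upsilon$. We have $\tau(T_{p,q})=(p-1)(q-1)/2$, and for $p<q$ the recursion of Feller and Krcatovich \cite[Proposition 2.2]{fk} gives
$$\upsilon(T_{p,q})=\upsilon(T_{p,q-p})+\upsilon(T_{p,p+1})=\upsilon(T_{p,q-p})-\lfloor p^2/4\rfloor.$$
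So passing from $(p,q-p)$ to $(p,q)$ raises $\tau+\upsilon$ by at least $(p^2-2p)/4$, which is the change in the claimed lower bound. That bound is negative when $p=q=1$, and the result follows by induction.
\end{proof}

These results do not determine the ordinary Turaev genus of torus knots. The question in \cite{jlpz} of whether $g_T(T_{p,q})-g_T(T_{p,q-p})=\lfloor(p-1)^2/4\rfloor$ is not settled here.

\end{document}
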